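\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Dv}{\operatorname{Div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Z}{\mathsf Z}
\newcommand{\K}{\mathsf K}
\newcommand{\M}{\mathsf M}
\newcommand{\G}{\mathsf G}
\newcommand{\Q}{\mathsf Q}
\newcommand{\N}{\mathsf N}
\newcommand{\sS}{\mathsf S}
\newcommand{\sk}{\mathsf k}
\newcommand{\sa}{\mathsf a}
\newcommand{\fd}{\mathfrak d}

\title[Vortex Sheets and Entropy Solutions in Elastodynamics]
{Uniqueness and Stability of Compressible Vortex Sheets in Elastodynamics: Entropy Solutions}
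\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vortex sheets in two- and three-dimensional compressible elastic flows are compared with bounded entropy solutions, which may contain shocks and need not be close to the sheet. The entropies are the energy and its convex combinations with the cross helicities; for solutions of bounded variation the energy inequality implies all the others. We prove that a curved sheet whose velocity jump stays below the sum of the two shear wave speeds is unique in this class and is stable in $L^2$, with no loss of derivatives. For planar sheets the stability is uniform for all time. The threshold is exact: for polytropic pressure, a planar sheet is the only entropy solution with its initial data if and only if the jump does not exceed this sum. In particular the supersonic sheets, although linearly stable, are not unique. The first result rests on a relative entropy built on a nonlinear form of Alinhac's good unknown, and the second on a convex integration that preserves two entropy balances at once.
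\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns vortex sheets for the equations of compressible inviscid elastic flow in $\R^d$, $d=2,3$:
\begin{equation}\label{sys}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)+\nabla p-\dv(\rho FF^\top)=0,\\
(\rho F_j)_t+\dv(\rho F_j\otimes u-u\otimes\rho F_j)=0,\qquad \dv(\rho F_j)=0.
\end{cases}
\end{equation}
Here $\rho$ is the density, $u$ is the velocity, the $F_j$ are the columns of the deformation gradient $F$, and the pressure $p=p(\rho)$ is smooth with $c^2:=p'>0$.

Without elasticity, a two-dimensional sheet is stable only when it is supersonic; see Coulombel--Secchi \cite{CS04,CS08}. Chen--Hu--Wang \cite{CHW17} discovered that elasticity adds a stable subsonic zone. For the planar sheet with velocities $\pm\bar v e_1$ and columns $\pm\bar F_{1j}e_1$, the stable zones are
\begin{equation}\label{zones}
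\bar v^2<\bar F_{11}^2+\bar F_{12}^2\qquad\text{and}\qquad \bar v^2>2c^2+\bar F_{11}^2+\bar F_{12}^2 .
\end{equation}
In \cite{CHW20}, which is our starting point, they obtained a linear estimate with loss of one derivative around curved sheets close to these states, apart from four exceptional subsonic velocities. Local existence by Nash--Moser iteration followed in \cite{CHWWY}. The three-dimensional problem is treated in \cite{CHWY23,CHWY25}. In all of the nonlinear results the perturbation is small and smooth on each side of the sheet, and the time interval is bounded.

Smooth compressible flows form shocks, so stability over long times has to be measured among discontinuous solutions. Our purpose is to decide whether elasticity stabilizes a vortex sheet in this sense. We show that it does so in the first zone of \eqref{zones}, for perturbations of any size and, in the planar case, for all time. Outside the closure of that zone even uniqueness fails.

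The relative entropy method of Dafermos and DiPerna \cite{Daf,DiP} gives uniqueness and stability of Lipschitz solutions among entropy solutions. With a shift, it extends to one-dimensional discontinuities \cite{LV}. In several dimensions it has been applied to planar contact discontinuities without slip \cite{KVW} and to viscous interfaces with surface tension \cite{FH}. For inviscid sheets with slip the known results are negative. Following De Lellis--Sz\'ekelyhidi \cite{DLS}, infinitely many admissible solutions were constructed for the incompressible Euler sheet in \cite{Sz}, and for compressible Euler sheets by Krupa--Sz\'ekelyhidi \cite{KS} and Horimoto \cite{Hor}. We know of no earlier weak--strong uniqueness theorem for a multidimensional compressible vortex sheet.

The difficulty on the positive side is that the relative energy tests the momentum equation with the velocity of the sheet, which is discontinuous. We add to the energy a multiple of the cross helicities $\rho u\cdot F_j$, with different coefficients $\lambda^\pm$ on the two sides. The test function becomes $u+F\lambda$, and it can be made continuous exactly when the shear wave cones of the two sides overlap. For linearized current-vortex sheets this device is Trakhinin's secondary symmetrization \cite{Tr05,Tr20}, and it is related to the energy--Casimir method \cite{HMRW}. Two further facts make it work for weak solutions. First, every bounded weak solution carries a Lipschitz material label $\psi$, and the cross helicity fluxes are tangent to its level sets, so their coefficients may jump across $\{\psi=0\}$. Second, if the weak solution is compared with the sheet at the point having the same label, the gradient of the shift is controlled pointwise by the difference of the two states. This is a nonlinear form of Alinhac's good unknown \cite{Al}, and it removes all boundary terms.

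On the negative side we use a fan subsolution in the sense of Chiodaroli--De Lellis--Kreml \cite{CDK}. The two sides exert a small friction on each other, and the released energy is carried away by acoustic waves. The cross helicity inequalities allow this precisely above the threshold. The subsolution is turned into solutions by an iteration of Nash type \cite{Nash}, with piecewise constant stages as in M\"uller--\v Sver\'ak \cite{MS} and with the entropy fluxes among the unknowns as in Markfelder \cite{Mar}. Convex integration has been used for ideal MHD in \cite{FLS}, for elastodynamics in \cite{MQ}, and for one-dimensional systems with an entropy in \cite{Kr}. The obstacle here is that, because of the second entropy, the quadratic effects of all plane waves span only a hyperplane in the space of errors. We control the missing direction at cubic order, by using acoustic oscillations with slightly unequal amplitudes.

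Section \ref{pre} contains the definitions and the main results. In Section \ref{red} we derive the relative entropy identities. In Section \ref{loc} we relax the system and localize its plane waves. Section \ref{cases} estimates the effect of each type of wave and carries out the iteration. The main theorems are proved in Section \ref{proof}.

\section{Preliminaries and Main Results}\label{pre}

The columns of a compatible deformation gradient commute as vector fields, and $\rho\det F$ is constant. On a vortex sheet all columns are tangent to the sheet, so this constant is zero (compare \cite[Remark 2.1]{CHW20}). We therefore work with flows whose last column vanishes, and from now on
\[
U=(\rho,u,F),\qquad F=(F_1,\dots,F_{d-1}),\qquad x=(x',x_d).
\]
We put $N=\rho(-F_{21},F_{11})$ if $d=2$ and $N=\rho F_1\times F_2$ if $d=3$. A planar sheet on which $F$ has rank $d-1$ is brought to this form, with $N_d>0$, by multiplying $F$ on the right by a constant orthogonal matrix on each side. This does not change the stress or the energy. The sheet in \eqref{zones} then has $F_1=(\bar F_{11}^2+\bar F_{12}^2)^{1/2}e_1$ on both sides.

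Greek indices $\alpha,\beta$ run from $0$ to $d-1$, and $j$ runs from $1$ to $d-1$. Set
\[
Z_0=u,\quad Z_j=F_j,\qquad \Z_0=(1,u),\quad \Z_j=(0,F_j),\qquad \epsilon_0=1,\quad\epsilon_j=-1 .
\]
Space-time vectors have components numbered from $0$ to $d$. We write $\p=(\p_t,\nabla)$, and $\Dv$ is the space-time divergence. Let $P(\rho)$ satisfy $\rho P'-P=p$, and put $h=P'$, so that $h'=c^2/\rho$. Then \eqref{sys}, together with the commutation of the columns, says that all rows of
\begin{equation}\label{flux}
\K_\alpha=\rho\Z_\alpha,\qquad
\K_{\alpha\beta}=\rho(Z_\alpha\otimes\Z_\beta-Z_\beta\otimes\Z_\alpha),\qquad
\M=\rho\sum_\beta\epsilon_\beta Z_\beta\otimes\Z_\beta+p\,(0,I)
\end{equation}
are divergence free. The vector $\N=(-u\cdot N,N)$ is orthogonal to every $\Z_\alpha$. Smooth solutions also satisfy $\Dv\sS_\alpha=0$ (see Lemma \ref{Lrel}), where
\begin{equation}\label{S}
\sS_\alpha=\rho\sum_\beta\epsilon_\beta\Big((Z_\alpha\cdot Z_\beta)\Z_\beta-\tfrac12|Z_\beta|^2\Z_\alpha\Big)+\rho h\Z_\alpha-\delta_{\alpha0}\,(p,0).
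\end{equation}
The time components are the energy $E=\frac12\rho(|u|^2+|F|^2)+P$ for $\alpha=0$ and the cross helicity $\rho u\cdot F_j$ for $\alpha=j$. The latter laws are the Eulerian form of Eshelby's balance of material momentum \cite{Mau}. For $|\lambda|\le1$ the function $E+\rho u\cdot F\lambda$ is convex in $(\rho,\rho u,\rho F)$, so it is a convex entropy.

For a flux $\G(U)$ and a Lipschitz function $\phi$ with compact support in $[0,T)\times\R^d$, $T\le\infty$, write
\[
\langle\G,\phi\rangle=\iint\G(U)\cdot\p\phi\,dx\,dt+\int\G^0(U_0)\,\phi(0,x)\,dx .
\]

\begin{Definition}\label{Dweak}
Let $U$ and $U_0$ be measurable, with values in a compact subset of $\{\rho>0\}$. We call $U$ a \emph{weak solution} with data $U_0$ if $\langle\G,\phi\rangle=0$ for every row $\G$ in \eqref{flux}, and if there is a Lipschitz function $\psi$, called a \emph{label}, with
\[
\p\psi=\N(U),\qquad\nabla\psi(0,\cdot)=N(U_0).
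\]
It is an \emph{entropy solution} if moreover
\begin{equation}\label{ent}
\Big\langle\sS_0+\sum_j\lambda_j\sS_j,\ \phi\Big\rangle\ge0\qquad\text{for all }\phi\ge0\text{ and all constant }|\lambda|\le1 .
\end{equation}
The case $\lambda=0$ of \eqref{ent} is the \emph{energy inequality}.
\end{Definition}

For $d=2$ a label always exists, because the laws for $\K_1$ and $\K_{10}$ say that $\N(U)$ is curl free. For $d=3$ its existence is the usual transport law for the area element $\rho F_1\times F_2$. The class of entropy solutions is closed under bounded a.e.\ convergence away from vacuum. It contains every piecewise smooth weak solution whose shocks dissipate energy:

\begin{Proposition}\label{PBV}
A weak solution in $BV_{\rm loc}([0,T)\times\R^d)$ that satisfies the energy inequality is an entropy solution.
\end{Proposition}

\begin{Definition}\label{Dsheet}
A \emph{vortex sheet} is a weak solution $\bar U$ with a label $\bar\psi$ such that $N_d(\bar U)\ge\kappa_0>0$, and such that the restrictions $\bar U^\pm$ to $\{\pm\bar\psi>0\}$ are $C^1$ up to $\Gamma=\{\bar\psi=0\}$ with bounded derivatives. It is \emph{planar} if $\Gamma=\{x_d=0\}$ and $\bar U^\pm$ are constant.
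\end{Definition}

In this situation $\Gamma$ is a graph over $(t,x')$ and the vectors $\bar\Z_\alpha^\pm$ are tangent to it. The Rankine--Hugoniot conditions reduce to the continuity of $\bar\rho$. The stability condition, with a parameter $\theta\le1$, is
\begin{equation}\label{sub}
\big|(\bar u^+-\bar u^-)\cdot e\big|\le\theta\Big(\big|(\bar F^+)^\top e\big|+\big|(\bar F^-)^\top e\big|\Big)\qquad\text{on }\Gamma,\text{ for all }e\in\R^d .
\end{equation}
For a unit vector $e$, the number $|F^\top e|$ is the speed of shear waves in the direction $e$.

Given a sheet $\bar U$ and a weak solution $U$ with label $\psi$, define a Lipschitz shift $\zeta$ and the shifted sheet $\tilde U$ by
\begin{equation}\label{shift}
\bar\psi\big(t,x',x_d+\zeta(t,x)\big)=\psi(t,x),\qquad \tilde U(t,x)=\bar U\big(t,x',x_d+\zeta(t,x)\big).
\end{equation}
Where $\psi=0$ we use the value of $\bar U^-$. Our two main theorems follow.

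\begin{Theorem}\label{main1}
Let $\bar U$ be a vortex sheet on $[0,T)$ that satisfies \eqref{sub} with some $\theta<1$, and let $U$ be any entropy solution on $[0,T)$. Then for all $r>0$ and almost all $t$,
\begin{equation}\label{est}
\int_{|x|<r}\Big(|U-\tilde U|^2+|\p\zeta|^2\Big)(t,x)\,dx\le Ce^{\Lambda t}\int_{|x|<r+Ct}|U_0-\tilde U(0,\cdot)|^2\,dx .
\end{equation}
The constants $C,\Lambda$ depend only on $p$, $\theta$, $\kappa_0$, the $C^1$ bounds of $\bar U^\pm$, and a compact subset of $\{\rho>0\}$ containing the values of $U$, $U_0$ and $\bar U$. If $\bar U$ is planar, then $\Lambda=0$. In every case $\bar U$ is the only entropy solution with its initial data.
\end{Theorem}

\begin{Theorem}\label{main2}
Let $\bar U$ be a planar vortex sheet with $\bar u^+\ne\bar u^-$.
\begin{itemize}
\item[(i)] If \eqref{sub} holds with $\theta=1$, then $\bar U$ is the only entropy solution with its initial data.
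\item[(ii)] If \eqref{sub} fails for $\theta=1$ and $p=\rho^\gamma$, $\gamma\ge1$, then for every $\e>0$ there are uncountably many entropy solutions $U$ on $[0,\infty)$ with the same initial data as $\bar U$ and with $\|U-\bar U\|_{L^\infty}<\e$.
\item[(iii)] If $p=\rho^\gamma$, $\gamma\ge1$, and \eqref{ent} is replaced by the energy inequality alone, then the conclusion of {\rm(ii)} holds for every such $\bar U$.
\end{itemize}
\end{Theorem}

\begin{Remark}
For the sheet in \eqref{zones} with polytropic pressure, uniqueness holds if and only if $\bar v^2\le\bar F_{11}^2+\bar F_{12}^2$. There are no exceptional velocities, and the supersonic zone lies on the non-unique side. For the symmetric three-dimensional sheet of \cite{CHWY25}, the condition is $|\bar v|\le\operatorname{dist}(\mathrm F_1,\R\mathrm F_2)$, where $\mathrm F_1,\mathrm F_2$ are the first two rows of $F$. The local existence theorem in \cite{CHWY25} requires $|\bar v|$ to be less than half of this distance.
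\end{Remark}

\begin{Remark}
To first order, $U-\tilde U$ is the good unknown $U-\bar U-\zeta\p_d\bar U$. Thus \eqref{est} is a nonlinear counterpart of the subsonic estimate of \cite{CHW20}. It loses no derivative, and neither the sheet nor the perturbation has to be small. Part (iii) of Theorem \ref{main2} shows that the cross helicity inequalities cannot be dropped, although by Proposition \ref{PBV} they are automatic for $BV$ solutions.
\end{Remark}

\begin{Remark}
The uniqueness statements concern the class in Definition \ref{Dweak}. They do not cover incompatible fields $F$, which are allowed in \cite{CHWWY,CHWY25}. For sheets whose two sides are given opposite orientations, they apply only after the normalization described above. We do not claim that entropy solutions exist for all data.
\end{Remark}

\section{Reduction of the System}\label{red}

In this section we construct the relative entropy and show which discontinuous coefficients may be used in it. For two states $U,\tilde U$ put $Y_\alpha=Z_\alpha-\tilde Z_\alpha$ and $P(\rho|\tilde\rho)=P(\rho)-P(\tilde\rho)-\tilde h(\rho-\tilde\rho)$, and define
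\begin{equation}\label{Q1}
\Q_\alpha(U,\tilde U)=\rho\sum_\beta\epsilon_\beta\Big((Y_\alpha\cdot Y_\beta)\Z_\beta-\tfrac12|Y_\beta|^2\Z_\alpha\Big)+\rho(h-\tilde h)(0,Y_\alpha)+P(\rho|\tilde\rho)\tilde\Z_\alpha .
\end{equation}
Since $P(\rho|\tilde\rho)=\rho(h-\tilde h)-(p-\tilde p)$, the last two terms equal $\rho(h-\tilde h)\Z_\alpha-(p-\tilde p)\tilde\Z_\alpha$. Expanding the products gives
\begin{equation}\label{Q2}
\begin{split}
\Q_\alpha={}&\sS_\alpha(U)-\tilde Z_\alpha\cdot\M(U)+\tilde p\,\tilde\Z_\alpha-\tilde h\,\K_\alpha(U)\\
&-\sum_\beta\epsilon_\beta\Big(\tilde Z_\beta\cdot\K_{\alpha\beta}(U)-(\tilde Z_\alpha\cdot\tilde Z_\beta)\K_\beta(U)+\tfrac12|\tilde Z_\beta|^2\K_\alpha(U)\Big).
\end{split}
\end{equation}
We abbreviate this as $\Q_\alpha=\sS_\alpha(U)-\Xi_\alpha(\tilde U)\cdot\G(U)+\tilde p\tilde\Z_\alpha$, where $\G$ now denotes the list of all rows in \eqref{flux}. For $\lambda\in\R^{d-1}$ we put $\lambda_0=1$ and $\Q_\lambda=\sum_\alpha\lambda_\alpha\Q_\alpha$. The time component of $\Q_\lambda$ is
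\begin{equation}\label{Q0}
\Q_\lambda^0=\tfrac12\rho\Big(|Y_0+(F-\tilde F)\lambda|^2+|F-\tilde F|^2-|(F-\tilde F)\lambda|^2\Big)+P(\rho|\tilde\rho).
\end{equation}

\begin{Lemma}\label{Lrel}
Let $U,\tilde U$ vary in a compact subset of $\{\rho>0\}$.
\begin{itemize}
\item[(a)] $D\sS_\alpha^\mu=\Xi_\alpha\cdot D\G^\mu$ for $\mu=0,\dots,d$.
\item[(b)] For any vectors $V_0,\dots,V_d$ in state space,
\[
\Big|\sum_\mu D_{\tilde U}\Q_\alpha^\mu\,V_\mu\Big|\le C|U-\tilde U|^2\sum_\mu|V_\mu|+C|U-\tilde U|\,\Big|\sum_\mu D\G^\mu(\tilde U)V_\mu\Big| .
\]
\item[(c)] For $|\lambda|\le1$ one has $|\Q_\lambda|\le C\Q^0_\lambda$ and $C^{-1}(1-|\lambda|)|U-\tilde U|^2\le\Q_\lambda^0\le C|U-\tilde U|^2$.
\end{itemize}
\end{Lemma}

\begin{proof}
By \eqref{Q1}, $\Q_\alpha$ and its first derivatives vanish on the diagonal $U=\tilde U$. Differentiating \eqref{Q2} in $U$ gives (a). It also follows that $-D_UD_{\tilde U}\Q_\alpha^\mu=D_U^2\Q_\alpha^\mu$ on the diagonal. Hence the bilinear form $(X,V)\mapsto D\Xi_\alpha V\cdot D\G^\mu X$ is symmetric. Taylor's formula now gives
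\[
D_{\tilde U}\Q_\alpha^\mu\,V=-D\Xi_\alpha(\tilde U)[U-\tilde U]\cdot D\G^\mu(\tilde U)V+O(|U-\tilde U|^2|V|),
\]
and (b) follows by summing over $\mu$.

The two-sided bound in (c) follows from \eqref{Q0} and $P''>0$. Since $\Q_\lambda$ is affine in $\lambda$, it suffices to prove $|\Q_\lambda|\le C\Q_\lambda^0$ for $|\lambda|=1$. After an orthogonal change of the columns we may take $\lambda=e_1$. With $y=Y_0+Y_1$,
\[
\begin{split}
\Q_\lambda={}&\tfrac12\rho|y|^2(\Z_0-\Z_1)+\tfrac12\rho|Y_2|^2(\Z_0+\Z_1)-\rho(y\cdot Y_2)\Z_2\\
&+\rho(h-\tilde h)(0,y)+P(\rho|\tilde\rho)(\tilde\Z_0+\tilde\Z_1),
\end{split}
\]
where the terms with $Y_2$ are absent if $d=2$. Each term is bounded by a multiple of $\Q^0_\lambda=\frac12\rho(|y|^2+|Y_2|^2)+P(\rho|\tilde\rho)$.
\end{proof}

Let $U$ be a weak solution with label $\psi$. We call $g$ \emph{piecewise Lipschitz} if $g=g^+$ on $\{\psi>0\}$ and $g=g^-$ on $\{\psi\le0\}$, where $g^\pm$ are Lipschitz on $[0,T)\times\R^d$. In this case $\p g$ means $\p g^\pm$ on the respective sets. If $g$ is itself Lipschitz, this agrees a.e.\ with its gradient.

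\begin{Lemma}\label{Ltest}
If $g$ is piecewise Lipschitz and $\K$ is a row of $\K_\alpha$ or $\K_{\alpha\beta}$, then $\langle\K,g\phi\rangle=0$. If $U$ is an entropy solution, $\lambda$ is piecewise Lipschitz with $|\lambda^\pm|\le1$, and $\phi\ge0$, then
\begin{equation}\label{entvar}
\langle\sS_0,\phi\rangle+\sum_j\langle\sS_j,\lambda_j\phi\rangle\ge0 .
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{ent}, the functionals $\langle\sS_\alpha,\cdot\rangle$ are Radon measures $m_\alpha$ with $m_0+\sum_j\lambda_jm_j\ge0$ for all constant $|\lambda|\le1$. So the vector measure $(m_j)$ has density of length at most one with respect to $m_0$. This proves \eqref{entvar} for Lipschitz $\lambda$ with $|\lambda|\le1$.

Let $\chi_k(y)=\min(1,\max(0,ky))$. Use the Lipschitz coefficient $\chi_k(\psi)\lambda^++(1-\chi_k(\psi))\lambda^-$, and likewise for $g$. The fluxes $\K$ and $\sS_j$ are linear combinations of the $\Z_\beta$, and $\Z_\beta\cdot\p\psi=0$ a.e. Hence the terms containing $\p(\chi_k(\psi))$ vanish. We conclude by dominated convergence as $k\to\infty$.
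\end{proof}

\begin{Lemma}\label{Llam}
If \eqref{sub} holds with $\theta<1$, there are Lipschitz functions $\lambda^\pm(t,x')$ with $|\lambda^\pm|\le(1+\theta)/2$ and
\begin{equation}\label{match}
\bar u^++\bar F^+\lambda^+=\bar u^-+\bar F^-\lambda^-\quad\text{on }\Gamma .
\end{equation}
If $\bar U$ is planar and \eqref{sub} holds with $\theta\le1$, then \eqref{match} has constant solutions with $|\lambda^\pm|\le\theta$.
\end{Lemma}

\begin{proof}
The right side of \eqref{sub} is the support function of the compact convex set $\{\bar F^-\lambda^--\bar F^+\lambda^+:|\lambda^\pm|\le\theta\}$. So \eqref{match} has a solution with $|\lambda^\pm|\le\theta$ at each point of $\Gamma$, which settles the planar case.

In general, $\bar F^+$ maps $\R^{d-1}$ onto the tangent space of $\Gamma\cap\{t=\text{const}\}$, with a bounded Lipschitz left inverse. This tangent space contains $\bar u^+-\bar u^-$ and the range of $\bar F^-$. Starting from the solution at one point, keep $\lambda^-$ fixed and solve \eqref{match} for $\lambda^+$. This gives a Lipschitz solution with the required bound on a ball of uniform radius. Since \eqref{match} is affine, we can patch these solutions with a partition of unity.
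\end{proof}

\begin{proof}[Proof of Proposition \ref{PBV}]
The trace of $U$ at $t=0$ equals $U_0$, because $(\rho,\rho u,\rho F)$ attains its data weakly. By the chain rule for $BV$ functions \cite[Theorem 3.96]{AFP} and Lemma \ref{Lrel}(a), the measures $\Dv\sS_\alpha(U)$ are concentrated on the jump set. Their densities there are $[\sS_\alpha]\cdot\nu$, where $\nu=(\nu_0,n)$ is the normal and $[\,\cdot\,]$ is the jump in the direction $\nu$.

The Rankine--Hugoniot conditions say that the numbers $f_\alpha=\rho\Z_\alpha\cdot\nu$ do not jump, and that
\[
f_\beta[Z_\alpha]=f_\alpha[Z_\beta],\qquad\sum_\beta\epsilon_\beta f_\beta[Z_\beta]+[p]n=0 .
\]
If all $f_\alpha$ vanish, then $n\ne0$, $[p]=0$, and all $[\sS_\alpha]\cdot\nu$ vanish. Otherwise $[Z_\alpha]=f_\alpha a$ for some vector $a$, and
\[
a\cdot n=[1/\rho],\qquad qa=-[p]n,\qquad q:=f_0^2-\sum_jf_j^2 .
\]
Let $\{\cdot\}$ denote the mean of the two traces. The sum over $\beta$ in \eqref{S} contributes $qa\cdot\{Z_\alpha\}=-[p]\,n\cdot\{Z_\alpha\}$ to $[\sS_\alpha]\cdot\nu$. Therefore
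\begin{equation}\label{jump}
[\sS_\alpha]\cdot\nu=f_\alpha\big([h]-\{1/\rho\}[p]\big).
\end{equation}
This vanishes if $[\rho]=0$. If $[\rho]\ne0$, then $n\neq0$ and $q[1/\rho]=-[p]|n|^2$, so $q>0$. In both cases $|\sum_j\lambda_j[\sS_j]\cdot\nu|\le|[\sS_0]\cdot\nu|$ for $|\lambda|\le1$. The energy inequality gives $[\sS_0]\cdot\nu\le0$, and \eqref{ent} follows.
\end{proof}

\section{Localization of Plane Waves}\label{loc}

In this section and the next, $d=2$ and $p=\rho^\gamma$ with $\gamma\ge1$. We write $B=F_1$ and consider only states with $B\neq0$. Formula \eqref{S} gives
\[
\sS_1=\tau_0\K_0+\tau_1\K_1,\qquad\tau_0=u\cdot B,\quad\tau_1=h-\tfrac12|u|^2-\tfrac12|B|^2 .
\]

\subsection{The relaxed system}
A \emph{defect} is a triple $D=(R,\sk,\sigma)$, where $R$ is a symmetric $2\times2$ matrix, $\sk\in\R^3$ and $\sigma=(\sigma_0,\sigma_1)\in\R^2$. Defects form a space of dimension eight. The fluxes of a \emph{relaxed state} $z=(U,D)$ are
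\begin{equation}\label{relflux}
\K_0,\quad\K_1,\quad\K_{10},\quad\M+(0,R),\quad\sS_0+\sk,\quad\sS_1+\sigma_0\Z_0+\sigma_1\Z_1 .
\end{equation}
Let $\Omega\subset\R^3$ be open. A bounded field $z'$ on $\Omega$ is a \emph{replacement} of a constant state $z$ if the differences of their fluxes \eqref{relflux}, extended by zero, are divergence free in $\R^3$. A field is \emph{piecewise constant} if it is locally constant on an open subset of full measure.

If each constant piece of a replacement is replaced in turn, with uniform bounds, the result is again a replacement. So is a bounded a.e.\ limit of replacements whose densities stay away from zero.

The next lemma is a version of a standard construction; compare \cite{MS}.

\begin{Lemma}\label{Losc}
Let $\xi\in\R^3\setminus\{0\}$, $s_-<0<s_+$ and $\e>0$. There is $\pi\in W^{5,\infty}(\R^3)$ such that $D^5\pi=0$ a.e.\ outside $\Omega$, while in $\Omega$ the field $D^5\pi$ is piecewise constant and a.e.\ within $\e$ of $s_+\xi^{\otimes5}$ or $s_-\xi^{\otimes5}$.
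\end{Lemma}

\begin{proof}
We may assume that $\Omega$ is a cube of side at most one. Let $\mathcal O$ be the open $\e$-neighborhood of the segment joining $s_\pm\xi^{\otimes5}$. Call a value good if it is within $\e$ of an end point. We use two operations.

First, suppose that $D^5\pi=s\xi^{\otimes5}+A$ on a cube, with $s\in[s_-,s_+]$ and $A$ constant, $|A|<\e$. Take a periodic $g$ such that $g^{(5)}$ is a step function with values $s_\pm-s$. Take a cutoff $0\le\chi\le1$ supported in the cube and equal to $1$ on the concentric cube of half the side. Add $k^{-5}\chi(y)g(k\xi\cdot y)$ to $\pi$. For large $k$ the values of $D^5\pi$ lie in a compact subset of $\mathcal O$. They are good and piecewise constant on the inner cube, and $\pi$ is smooth off finitely many planes.

Second, a function that is smooth on an open set can be changed inside that set, by less than any $\e'>0$ in $W^{5,\infty}$, so that its fifth derivative becomes piecewise constant. Indeed, cover the set up to a null set by small disjoint cubes. In each, use a cutoff to replace the function by its Taylor polynomial of degree five on the inner cube, with error less than $\e'/2$. Repeat on the remaining open set with errors $\e'/4$, $\e'/8$, and so on.

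Start from $\pi=0$. Decompose the set where the value is not yet good into cubes on which it is constant. Apply the first operation, and then the second outside the inner cubes. This keeps $D^5\pi$ piecewise constant with values in $\mathcal O$, and it reduces the measure of that set by at least one eighth. On repeating, $D^5\pi$ stays bounded and is eventually constant at almost every point. The limit has the required properties.
\end{proof}

\subsection{Waves}
A \emph{wave} at $U$ is a triple $(a,n,\omega)$ with $|a|=|n|=1$ and $\omega\ne0$, of one of two types. With $f=B\cdot n$, these are
\[
\text{\emph{shear}: }\ a\perp n,\ \ \omega^2=f^2;\qquad\qquad\text{\emph{acoustic}: }\ a=n,\ \ \omega^2=f^2+c^2 .
\]
A wave at $U$ continues smoothly to nearby states, with the same $a$ and $n$.

Fix $z=(U,D)$, a wave at $U$, and a number $b$. Put $\sa=(0,a)$ and $\xi=(-\omega-u\cdot n,\,n)$. For small $\eta\in\R^3$ define a state $U[\eta]$ by
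\[
\rho[\eta]=\rho(1+\sa\cdot\eta),\qquad\Z_\alpha[\eta]=\Z_\alpha-\frac{\eta\cdot\Z_\alpha}{1+\sa\cdot\eta}\,\sa .
\]
Using $\N=\rho\Z_0\times\Z_1$, we find
\begin{equation}\label{kin}
\K_\alpha(U[\eta])=\K_\alpha+\rho\big((\eta\cdot\sa)\Z_\alpha-(\eta\cdot\Z_\alpha)\sa\big),\qquad\N(U[\eta])=\N+(\sa\cdot\N)\eta .
\end{equation}
As the relaxed cross helicity flux we take
\begin{equation}\label{hel}
\mathsf H[\eta]=\sum_{\alpha=0,1}\Big(\tau_\alpha(U)+\frac{\sigma_\alpha}\rho\Big)\K_\alpha(U[\eta])+b\rho\big((\eta\cdot\Z_0)\Z_1-(\eta\cdot\Z_1)\Z_0\big).
\end{equation}
The last bracket equals $(\eta\cdot\Z_0)\Z_1[\eta]-(\eta\cdot\Z_1)\Z_0[\eta]$. So $\mathsf H[\eta]$ has the form required in \eqref{relflux}, with a uniquely determined $\sigma$.

Now let $U_s=U[s\xi]$ and $s'=s/(1+s\,a\cdot n)$. Explicitly,
\[
\rho_s=\rho(1+s\,a\cdot n),\qquad u_s=u+s'\omega a,\qquad B_s=B-s'fa .
\]
Let $\dot\M$ and $\dot\sS$ be the derivatives of $\M(U_s)$ and $\sS_0(U_s)$ at $s=0$. Since $\M(U_s)\xi=-\rho(\omega u_s+fB_s)+p(\rho_s)n$, the definition of a wave gives $\dot\M\xi=0$. Then Lemma \ref{Lrel}(a) and \eqref{kin} give $\dot\sS\cdot\xi=0$. We define $z_s=(U_s,D_s)$ as the relaxed state whose last three fluxes are
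\[
\M(U)+(0,R)+s\dot\M,\qquad\sS_0(U)+\sk+s\dot\sS,\qquad\mathsf H[s\xi].
\]
This is consistent, because the first column $\rho_su_s$ of $\M(U_s)$ is affine in $s$.

\begin{Lemma}\label{Lwave}
Let $s_-<0<s_+$ be small and let $\e>0$. In every open set, $z$ has a piecewise constant replacement whose values are a.e.\ within $\e$ of $z_{s_+}$ or $z_{s_-}$.
\end{Lemma}

\begin{proof}
Take $\pi$ from Lemma \ref{Losc}. Put $w=\Delta^2\pi$ and $\eta=\p w$, where $\Delta$ is the spatial Laplacian. We use the state $U[\eta]$ and the flux $\mathsf H[\eta]$. The vectors $\K_\alpha(U[\eta])$ and $\mathsf H[\eta]$ differ from constants by constant antisymmetric matrices applied to $\p w$, so they are divergence free. Also $\N(U[\eta])$ is a gradient, which gives the law for $\K_{10}$.

By \eqref{kin}, the momentum of $U[\eta]$ is $\rho u+\mathcal B\eta$ for a constant matrix $\mathcal B$. Write $\dot\M=(\mathcal B\xi,\dot M)$, where $\dot M$ is symmetric. For a vector field $g$, the symmetric matrix
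\[
\mathcal Rg=\Delta(\nabla g+\nabla g^\top)-\nabla^2\dv g
\]
satisfies $\dv\mathcal Rg=\Delta^2g$. With $\p_n=n\cdot\nabla$, add to the spatial momentum flux of $z$ and to its energy flux, respectively,
\[
\dot M\,\p_nw-\mathcal R\big(\mathcal B\,\p\p_t\pi+\dot M\nabla\p_n\pi\big)\qquad\text{and}\qquad\dot\sS\,\p_nw-\big(0,\nabla\Delta(\dot\sS\cdot\p\p_n\pi)\big).
\]
The divergence of the first expression is $-\p_t(\mathcal B\eta)$, and the second is divergence free. We have thus obtained a replacement, and it is a continuous function of $D^5\pi$. Where $D^5\pi=s\xi^{\otimes5}$, we have $\eta=s\xi$ and $\p_nw=s$, and the two correction terms vanish because $\dot\M\xi=0$ and $\dot\sS\cdot\xi=0$. There the state is $z_s$. It remains to choose the tolerance in Lemma \ref{Losc} small enough.
\end{proof}

\subsection{The change of the defect}
We compute $D_s$ to second order. The matrix $\rho_s(u_s\otimes u_s-B_s\otimes B_s)$ is an affine function of $s$ plus $\rho ss'(\omega^2-f^2)a\otimes a$. This gives the quadratic term of $\M(U_s)$. By \eqref{Q2} and \eqref{kin}, $\sS_0(U_s)$ equals $\Q_0(U_s,U)+u\cdot\M(U_s)$ up to an affine function of $s$, and this gives the quadratic term of $\sS_0(U_s)$. Finally, \eqref{hel} shows that the last component of $D_s$ is
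\[
\rho_s\Big(\tau(U)+\frac\sigma\rho-s'b\,(f,\omega)-\tau(U_s)\Big),\qquad\tau=(\tau_0,\tau_1).
\]
We have $h(\rho_s)=h+c^2(a\cdot n)s'+\frac\gamma2c^2(a\cdot n)^2s'^2+O(s^3)$. Hence the linear term of $\tau(U_s)$ is $-s'b_0(f,\omega)$, where
\[
b_0=a\cdot u-(f\,a\cdot B+c^2a\cdot n)/\omega .
\]
Altogether
\begin{equation}\label{Ds}
D_s=D-s^2\fd+O\big(|s|^3+|s||D|+|s||b-b_0|\big),
\end{equation}
where $\fd=(R^\fd,\sk^\fd,\sigma^\fd)$ depends only on $U$ and the wave:
\begin{equation}\label{d}
\begin{split}
R^\fd&=\rho c^2(a\cdot n)^2\big(n\otimes n+\tfrac{\gamma-1}2I\big),\\
\sk^\fd&=\rho\omega^2\Z_0+\rho\omega f\Z_1+\big(0,\ \rho c^2\omega(a\cdot n)n+R^\fd u\big),\\
\sigma^\fd&=\rho\big(-\omega f,\ \tfrac{\gamma-1}2c^2(a\cdot n)^2-f^2\big).
\end{split}
\end{equation}
Introduce the linear functional
\[
\ell(D)=\sk^0+\sigma_1-\gamma_*\tr R,\qquad\gamma_*=\frac{\gamma+1}{2\gamma}.
\]

\begin{Lemma}\label{Lspan}
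Every $\fd$ lies in $\ker\ell$. Take three pairwise non-parallel directions $n$ with $B\cdot n\ne0$. The vectors $\fd$ of the shear and acoustic waves with these directions, with both signs of $\omega$, span $\ker\ell$.
\end{Lemma}

\begin{proof}
The first claim is read off from \eqref{d}. For the second, add and subtract the vectors belonging to $\pm\omega$. The components $(R,\sk^0)$ of the sums span a space of dimension four: the acoustic waves give all symmetric matrices, and a shear wave has $R=0$ and $\sk^0>0$. The differences have $R=0$ and $\sk^0=0$. Their components $((\sk^1,\sk^2),\sigma_0)$ are nonzero multiples of $(fB+c^2n,-f)$ for acoustic waves and of $(B,-1)$ for shear waves, and these span $\R^3$. The total dimension is seven, which is that of $\ker\ell$.
\end{proof}

So no wave changes $\ell(D)$ at second order, and we need this quantity exactly. The relaxed energy density, the relaxed momentum flux, and the coefficient of $\Z_1[s\xi]$ in $\mathsf H[s\xi]$ are affine in $s$. Moreover $E+\rho\tau_1=2P+p$, and $2P+p-2\gamma_*p-2\gamma_*P$ is an affine function of $\rho$. Consequently
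\begin{equation}\label{ell}
\ell(D_s)=\ell(D)+\mu s-g(s),
\end{equation}
where
\[
\mu=(a\cdot n)\sigma_1-\rho\omega(b-b_0),\qquad g(s)=\gamma_*\Big(2P(\rho_s|\rho)-\rho(\omega^2-f^2)ss'\Big).
\]

\section{Estimates in Each Case}\label{cases}

Fix a state $\bar U$, a wave at $\bar U$, and $L\ge1$. In the next lemma $U$ lies in a small neighborhood of $\bar U$, the number $\delta>0$ is small, and the constants do not depend on $U$ or $\delta$.

\begin{Lemma}\label{Lstep}
Suppose that $|D|\le L\delta$, $|\ell(D)|\le L\delta^2$ and $\delta/L\le A^2\le L\delta$. In every open set, $(U,D)$ has a piecewise constant replacement $(U',D')$ with
\begin{equation}\label{step}
|U'-U|\le C\delta^{1/2},\qquad|D'-D+A^2\fd(U)|\le C\delta^{3/2}.
\end{equation}
In addition, $|\ell(D')-\ell(D)|\le\delta^3$ for a shear wave, and $|\ell(D')|\le\delta^3$ for an acoustic wave.
\end{Lemma}

We take $A>0$ and treat the two types separately.

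\subsection{Case 1 -- shear waves}
Take $b=b_0$ and $s_\pm=\pm A$. Here $\rho_s=\rho$ and $\omega^2=f^2$, so $\mu=0$ and $g\equiv0$. By \eqref{Ds} and \eqref{ell}, both states $z_{s_\pm}$ satisfy \eqref{step} and have $\ell(D_{s_\pm})=\ell(D)$. Lemma \ref{Lwave}, with a sufficiently small tolerance, gives the result.

\subsection{Case 2 -- acoustic waves}
Now $ss'=s^2-s^3+O(s^4)$ and $2P(\rho_s|\rho)=\rho c^2(s^2+\frac{\gamma-2}3s^3)+O(s^4)$. Hence
\[
g(s)=g_3s^3+O(s^4),\qquad g_3=\tfrac13(\gamma+1)\gamma_*\rho c^2>0 .
\]
For $A/2\le|s|\le2A$ we therefore have
\[
m(s):=\frac{g(s)-\ell(D)}s=g_3s^2+O(\delta^{3/2}).
\]
Put $s_+=A$. By the intermediate value theorem there is $s_-\in(-2A,-A/2)$ with $m(s_-)=m(s_+)$, and it satisfies $s_-^2=A^2+O(\delta^{3/2})$.

Since $\omega\neq0$, we can choose $b$ so that $\mu=m(s_+)$. Both $\mu$ and $\sigma_1$ are $O(\delta)$, so $b-b_0=O(\delta)$. By \eqref{ell}, $\ell(D_{s_\pm})=0$, and by \eqref{Ds} both states $z_{s_\pm}$ satisfy \eqref{step}. Lemma \ref{Lwave} completes the proof of Lemma \ref{Lstep}. \qed

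\subsection{Removal of the defect}

\begin{Proposition}\label{Pfill}
Let $\fd_1,\dots,\fd_J$ belong to waves at $\bar U$ and span $\ker\ell$, and let $\bar D=\sum_ic_i\fd_i$ with all $c_i>0$. If $|U-\bar U|$ and $\delta>0$ are small enough, then in every nonempty open set the state $(U,\delta\bar D)$ has uncountably many replacements $(U',0)$ with $|U'-U|\le C\delta^{1/2}$.
\end{Proposition}

\begin{proof}
At least one of the waves is acoustic, and we put it last. Choose linear functionals $m_i$ such that $D=\sum_im_i(D)\fd_i$ on $\ker\ell$. Then $|D-\sum_im_i(D)\fd_i|\le C|\ell(D)|$ for all $D$. Fix $\e_1>0$ such that $|m_i(D)|\le c_i/4$ whenever $|D|\le\e_1$. Say that a defect has \emph{level} $\delta$ if
\[
|D-\delta\bar D|\le\e_1\delta,\qquad|\ell(D)|\le\delta^2 .
\]

Let $D$ have level $\delta$, and set $A_i^2=c_i\delta/2+m_i(D-\delta\bar D)$. Then $c_i\delta/4\le A_i^2\le c_i\delta$, and
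\[
D-\sum_iA_i^2\fd_i=\tfrac12\delta\bar D+O(\delta^2).
\]
Apply Lemma \ref{Lstep} with the first wave and amplitude $A_1$. On each constant piece of the result apply it with the second wave and amplitude $A_2$, and continue up to the last wave. The hypotheses of the lemma hold throughout with a fixed $L$. We obtain a piecewise constant replacement $(U',D')$ with
\[
|U'-U|\le C\delta^{1/2},\qquad|D'-\tfrac12\delta\bar D|\le C\delta\big(|U-\bar U|+\delta^{1/2}\big),\qquad|\ell(D')|\le\delta^3 .
\]
So $D'$ has level $\delta/2$, provided that $|U-\bar U|$ and $\delta$ are below a fixed constant.

Start from $(U,\delta\bar D)$ and iterate. The total change of the state is at most $C\sum_k(2^{-k}\delta)^{1/2}$, so the smallness condition persists. The states converge in $L^\infty$ and the defects tend to zero. The limit is a replacement $(U',0)$ with $|U'-U|\le C\delta^{1/2}$.

It remains to count. A bounded divergence free field with compact support has zero integral. So on a cube the means of $\rho'$, $\rho'u'$, $\rho'B'$ are $\rho$, $\rho u$, $\rho B$, while the mean of $E(U')$ is $E(U)+\delta\bar\sk^0>E(U)$. Tile the cube with smaller and smaller rescaled copies of $U'$. This gives replacements, none equal to $U$, whose conserved variables converge weakly to those of $U$. At least two of them are therefore distinct. Choosing between two replacements independently on infinitely many disjoint cubes gives uncountably many.
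\end{proof}

\section{Proof of the Main Theorems}\label{proof}

\subsection{Proof of Theorem \ref{main1}}
Take $\lambda^\pm$ from Lemma \ref{Llam}, and let $\lambda=\lambda^+$ on $\{\psi>0\}$ and $\lambda=\lambda^-$ on $\{\psi\le0\}$. The shifted sheet $\tilde U$ is piecewise Lipschitz: its two Lipschitz representatives are obtained by using $\max(\psi,0)$ and $\min(\psi,0)$ in \eqref{shift}.

By \eqref{match} and the continuity of $\bar\rho$, the functions $\bar u^\pm+\bar F^\pm\lambda^\pm$ and $p(\bar\rho)$ are Lipschitz across $\Gamma$. Hence $\tilde w:=\tilde u+\tilde F\lambda$ and $\tilde p$ are Lipschitz. By \eqref{Q2},
\[
\Q_\lambda(U,\tilde U)=\sS_0(U)+\sum_j\lambda_j\sS_j(U)-\tilde w\cdot\M(U)+\tilde p\,(1,\tilde w)+\sum_\K g_\K\,\K(U).
\]
The last sum runs over the rows of $\K_\alpha$ and $\K_{\alpha\beta}$, and its coefficients $g_\K$ are piecewise Lipschitz.

Let $\phi\ge0$. We use \eqref{entvar} for the first two terms and the momentum equation with the Lipschitz test function $\tilde w\phi$ for the third. We integrate the fourth by parts and use Lemma \ref{Ltest} for the last. The result is
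\begin{equation}\label{relineq}
\iint\big(\Q_\lambda\cdot\p\phi+\phi\,\mathcal E\big)\,dx\,dt+\int\Q^0_\lambda(U_0,\tilde U(0))\,\phi(0,x)\,dx\ge0,
\end{equation}
where
\[
\mathcal E=\sum_j\Q_j\cdot\p\lambda_j+\sum_{\alpha,\mu}\lambda_\alpha\,D_{\tilde U}\Q_\alpha^\mu\,\p_\mu\tilde U .
\]

We claim that, almost everywhere,
\begin{equation}\label{claim}
|\p\zeta|\le C|U-\tilde U|,\qquad|\mathcal E|\le C|U-\tilde U|^2 .
\end{equation}
On the open set $\{\psi\ne0\}$ the chain rule applies to \eqref{shift} and gives
\[
\N(\tilde U)+N_d(\tilde U)\,\p\zeta=\N(U).
\]
Since $N_d(\tilde U)\ge\kappa_0$, the first bound follows there. Also $\p_\mu\tilde U=\p_\mu\bar U+\p_\mu\zeta\,\p_d\bar U$, with the derivatives of $\bar U$ taken at the shifted point. At that point $\bar U$ solves the equations classically, so
\[
\Big|\sum_\mu D\G^\mu(\tilde U)\p_\mu\tilde U\Big|\le C|\p\zeta|\le C|U-\tilde U| .
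\]
Lemma \ref{Lrel}(b) and $|\Q_j|\le C|U-\tilde U|^2$ give the second bound. On $\{\psi=0\}$ we have $\N(U)=\p\psi=0$ a.e., whereas $N_d(\tilde U)\ge\kappa_0$. So $|U-\tilde U|$ is bounded below there, and \eqref{claim} holds because $\p\zeta$ and $\mathcal E$ are bounded.

By \eqref{claim} and Lemma \ref{Lrel}(c), $|\mathcal E|\le\Lambda\Q_\lambda^0$ and $|\Q_\lambda|\le C\Q^0_\lambda$. In \eqref{relineq} let $\phi$ be $e^{-\Lambda t}$ times the usual Lipschitz approximations of the indicator of the cone $\{t<t_0,\ |x|<r+C(t_0-t)\}$. For almost every $t_0$ we obtain
\begin{equation}\label{cone}
\int_{|x|<r}\Q_\lambda^0(t_0,x)\,dx\le e^{\Lambda t_0}\int_{|x|<r+Ct_0}\Q_\lambda^0(0,x)\,dx .
\end{equation}
Together with Lemma \ref{Lrel}(c) and \eqref{claim}, this is \eqref{est}. For a planar sheet, $\lambda$ and $\tilde U$ are constant on each side, so $\mathcal E=0$ and we may take $\Lambda=0$.

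If $U_0=\bar U(0,\cdot)$, we add a constant to $\psi$ so that $\psi=\bar\psi$ at $t=0$. Then $\zeta(0,\cdot)=0$, and \eqref{est} gives $U=\tilde U$ and $\p\zeta=0$. Hence $\zeta=0$ and $U=\bar U$. \qed

\subsection{Proof of Theorem \ref{main2}(i)}
Take constant $|\lambda^\pm|\le1$ satisfying \eqref{match}. Let $w$ be the common value of its two sides, a constant horizontal vector. Normalize $\psi$ as above. The derivation of \eqref{cone} remains valid, with $\mathcal E=0$, since $|\Q_\lambda|\le C\Q_\lambda^0$ for all $|\lambda|\le1$. Thus $\Q^0_\lambda=0$, and \eqref{Q0} gives
\[
\rho=\bar\rho,\qquad u+F\lambda=w\qquad\text{a.e.}
\]
It follows that $(\p_t+w\cdot\nabla)\psi=0$. So $\psi=\bar\psi$, and $\lambda=\lambda^\pm$ on $\{\pm x_d>0\}$. In each half space,
\[
\sum_\beta\lambda_\beta\K_{j\beta}=\rho F_j\otimes(1,w)-w\otimes\K_j .
\]
Therefore $(\p_t+w\cdot\nabla)(\rho F_j)=0$ there, with constant initial data. Hence $F=\bar F$, and $u=w-F\lambda=\bar u$. \qed

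\subsection{Proof of Theorem \ref{main2}(ii) and (iii) in two dimensions}
Write $\bar U^\pm=(\bar\rho,\,v^\pm e_1,\,B^\pm)$, where $B^\pm=|B^\pm|e_1$. Let $\bar c=c(\bar\rho)$, and let $\iota$ be the sign of $v^+-v^-$. Choose $q^\pm>0$ with
\begin{equation}\label{qpm}
q^++q^-<|v^+-v^-| .
\end{equation}
In case (ii) we have $|v^+-v^-|>|B^+|+|B^-|$, and we require in addition that $q^\pm>|B^\pm|$.

\smallskip
\emph{Step 1: the defects.} We construct defects $\bar D^\pm=(R,\sk_\pm,\sigma_\pm)$ at $\bar U^\pm$ as in Proposition \ref{Pfill}, with a common $R$ and with
\begin{equation}\label{Dpm}
R_{12}=-\iota,\qquad R_{22}>0,\qquad\sk^2_\pm=\pm q^\pm-\iota v^\pm .
\end{equation}
First take, with weight one, the shear and acoustic waves with both signs of $\omega$ in the directions $e_1$ and $(e_1\pm e_2)/\sqrt2$. By Lemma \ref{Lspan} they span $\ker\ell$. By \eqref{d}, their contributions to $R_{12}$ and to $\sk^2$ cancel.

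Next choose a direction $n$ with $\iota n_1<0<n_2$ and $|n_1|\max q^\pm<\bar c$. Add the two acoustic waves with this direction, with total weight $(\bar\rho\bar c^2|n_1|n_2)^{-1}$. Then $R_{12}=-\iota$. By dividing this weight between the two signs of $\omega$, we can give $\sk^2+\iota v^\pm$ any value of modulus less than $|\omega|/|n_1|$. Since $|\omega|\ge\bar c$, we can achieve \eqref{Dpm}. The matrix $R$ is the same on both sides because $R^\fd$ does not depend on $u$ or $B$.

\smallskip
\emph{Step 2: the fan.} Fix $\kappa\in(0,\bar c)$ so small that $\kappa(\sk^0_\pm+|\sigma_{\pm,0}|)<q^\pm$, and in case (ii) so small that
\begin{equation}\label{kappa}
\kappa(\sk^0_\pm+|\sigma_{\pm,0}|)<q^\pm-|B^\pm| .
\end{equation}
For $\rho_*$ slightly larger than $\bar\rho$, put
\[
u_*=\Big((p(\rho_*)-p(\bar\rho))\Big(\frac1{\bar\rho}-\frac1{\rho_*}\Big)\Big)^{1/2},\qquad s_*=\frac{\rho_*u_*}{\rho_*-\bar\rho},\qquad\rho_1=\rho_*\Big(1-\frac{u_*}\kappa\Big).
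\]
Define $\delta$ and $v_1^\pm$ by
\[
\delta R_{22}=p(\rho_*)-p(\rho_1)-\rho_1\kappa u_*,\qquad v_1^\pm=v^\pm\mp\frac{\iota\delta}{\rho_1\kappa}.
\]
As $\rho_*\downarrow\bar\rho$ we have $s_*\to\bar c$ and $\delta R_{22}=\bar\rho u_*(\bar c^2/\kappa-\kappa)+O(u_*^2)$. So $\delta$ is positive and comparable to $u_*$. Consider the relaxed field
\[
z=\begin{cases}
\big((\rho_1,\ v_1^\pm e_1,\ B^\pm),\ \delta\bar D^\pm\big),&0<\pm x_2<\kappa t,\\
\big((\rho_*,\ v^\pm e_1\pm u_*e_2,\ B^\pm),\ 0\big),&\kappa t<\pm x_2<s_*t,\\
(\bar U^\pm,\ 0),&\pm x_2>s_*t .
\end{cases}
\]
We check the jump conditions. Let $\Pi_0$ and $\Pi_1$ denote the jumps in the direction $\nu$ of the last two fluxes in \eqref{relflux}, multiplied by $\nu$. The inequalities \eqref{ent} amount to $\Pi_0+|\Pi_1|\le0$, and the energy inequality amounts to $\Pi_0\le0$. On each interface $\Z_1\cdot\nu=0$.

The planes $\pm x_2=s_*t$ are compressive gas dynamical shocks, across which $u_1$ and $B$ are continuous. Formula \eqref{jump} gives $\Pi_1=0$. It also gives $\Pi_0\le0$, because $dh=dp/\rho$ and $1/\rho$ is a convex function of $p$.

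On $x_2=0$ take $\nu=(0,0,1)$. The normal components of $\K_0,\K_1,\K_{10}$ and of the cross helicity flux vanish on both sides. The normal momentum flux is $p(\rho_1)e_2+\delta Re_2$ on both sides. By \eqref{Dpm} and \eqref{qpm},
\[
\Pi_0=\delta\big(q^++q^--|v^+-v^-|\big)<0 .
\]

On $\pm x_2=\kappa t$ take $\nu=(-\kappa,0,\pm1)$. The mass flux is $f_0=-\rho_1\kappa=\rho_*(u_*-\kappa)$ on both sides, and $B$ is continuous. So the laws for $\K_0,\K_1,\K_{10}$ hold. The two momentum conditions are the definitions of $\delta$ and $v_1^\pm$; in particular $f_0(v^\pm-v_1^\pm)=\mp\iota\delta$. Therefore
\[
\Pi_1=f_0|B^\pm|(v^\pm-v_1^\pm)+\kappa\delta\sigma_{\pm,0}=\delta\big(\mp\iota|B^\pm|+\kappa\sigma_{\pm,0}\big).
\]
Next, $\sS_0\cdot\nu=f_0(\frac12|u|^2+\frac12|B|^2+h)+\kappa p$. The jump of $f_0h+\kappa p$ is $O(\delta^2)$, and the jump of $\frac12f_0|u|^2$ is $\mp\iota\delta v^\pm+O(\delta^2)$. Since $\sk_\pm\cdot\nu=q^\pm\mp\iota v^\pm-\kappa\sk_\pm^0$, we get
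\[
\Pi_0=-\delta\big(q^\pm-\kappa\sk_\pm^0\big)+O(\delta^2).
\]
For small $\delta$ this is negative, and in case (ii) $\Pi_0+|\Pi_1|<0$ by \eqref{kappa}.

\smallskip
\emph{Step 3: the solutions.} The field $z$ is within $O(\delta)$ of $(\bar U,0)$ and converges to it a.e.\ as $t\to0$. For small $\delta$, Proposition \ref{Pfill} applies in each of the wedges $0<\pm x_2<\kappa t$. The resulting fields $U$ have zero defect and satisfy $\|U-\bar U\|_{L^\infty}\le C\delta^{1/2}$. The changes of the fluxes are divergence free in $\R^3$ and vanish for $t<0$. Hence all the weak identities and inequalities just verified for $z$ hold for $U$, including the initial terms. This proves (ii) and (iii) for $d=2$.

We note for later use that a replacement changes the label by a Lipschitz function that vanishes outside its wedge. So $\psi=0$ on $x_2=0$. Since $\p_2\psi=\rho B_1>0$, we have $\{\psi>0\}=\{x_2>0\}$.

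\subsection{Three dimensions}
In case (ii), let $e$ be a horizontal unit vector that violates \eqref{sub} with $\theta=1$. In case (iii), let $e$ be parallel to $\bar u^+-\bar u^-$. Rotate the horizontal coordinates so that $e=e_1$, and write
\[
(\bar F^\pm)^\top e_1=|B^\pm|\,l^\pm,\quad|l^\pm|=1,\qquad(\bar F^\pm)^\top e_2=g^\pm .
\]
Here $|B^\pm|>0$, because $N_3(\bar U^\pm)>0$. Let $(\rho,\hat u,B)$ be one of the two-dimensional solutions in the variables $(x_1,x_3)$, for the data $(\bar\rho,\,\bar u^\pm_1e_1,\,|B^\pm|e_1)$. Denote its fluxes and label with hats. On $\{\pm x_3>0\}$ define
\[
u=\hat u+\bar u_2^\pm e_2,\qquad F_j=l_j^\pm B+g_j^\pm e_2 .
\]

Nothing depends on $x_2$, so the $x_2$-components of the fluxes can be ignored. Then the first and third rows of $\M$ form $\hat\M$. All other rows in \eqref{flux} are combinations of rows of $\hat\K_0,\hat\K_1,\hat\K_{10}$, with coefficients that are constant on each side. Up to such combinations,
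\[
\sS_0=\hat\sS_0,\qquad\sS_j=l_j^\pm\hat\sS_1 .
\]
Since $|\lambda\cdot l^\pm|\le1$ for $|\lambda|\le1$, Lemma \ref{Ltest} gives the equations and the required inequalities. Finally, $(l_1^\pm g_2^\pm-l_2^\pm g_1^\pm)\hat\psi$ is a label. The solutions so obtained are distinct, have the same initial data as $\bar U$, and lie within $C\delta^{1/2}$ of it. This completes the proof of Theorem \ref{main2}. \qed

\end{document}
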